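\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\newcommand{\s}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\g}{\boldsymbol{g}}
\newcommand{\pp}{\boldsymbol{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\title{The Poisson boundary of semigroups of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

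\begin{document}

\begin{abstract}
We identify the Poisson boundary of random walks on countable semigroups of rational maps of the Riemann sphere. If the semigroup contains a map of degree at least two and is not conjugate to a semigroup of monomials, then for every generating measure with finite logarithmic moment the Poisson boundary is the random equilibrium measure. For polynomials, it is the random Julia set. No assumption is made on the entropy, on the relations in the semigroup, or on its discreteness.
\end{abstract}

\maketitle

\section{Introduction}

The Poisson boundary of a random walk is the measure space which represents its bounded harmonic functions. Since the work of Furstenberg \cite{Fu71}, a central problem has been to recognize in this space a concrete object attached to the underlying group or semigroup. For a non-elementary discrete group of M\"obius transformations, that object is the limit set with its hitting measure. This was proved under moment and entropy conditions by Ledrappier \cite{Led85} and Kaimanovich \cite{K00}, and under finite entropy alone by Chawla, Forghani, Frisch and Tiozzo \cite{CFFT22,CFFT25}.

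Much less is known for semigroups. Forghani and Tiozzo \cite{FT19} showed that the Poisson boundary of a free semigroup is the space of infinite words if the step distribution has finite entropy or finite logarithmic moment. The second case is due to Forghani and Kaimanovich. Chawla and Frisch \cite{CF25} later showed that some hypothesis is necessary. The method of \cite{FT19} depends on freeness: the position of the walk can be read off from the limit word and the length.

In this paper we solve the identification problem for the non-invertible counterparts of Kleinian groups, the \emph{semigroups of rational maps}. Their random dynamics has been studied at length \cite{FS91,Jo00,Su00}, as have their amenability and their free subsemigroups \cite{CM,Pak,BHPT}. They may have many relations, and may contain dense groups of M\"obius transformations. To our knowledge, their Poisson boundaries had not been described.

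Let $\Rat$ be the set of non-constant rational maps of the sphere $\Ch$. Let $\s\subset\Rat$ be a countable semigroup under composition, containing the identity, and let $\mu$ be a probability measure whose support generates $\s$. The random walk $(\s,\mu)$ is
$$x_n:=g_n\circ\dots\circ g_1,$$
where the $g_i$ are independent with law $\mu$. Let $\ell(f)$ be the logarithm of the Lipschitz constant of $f$ in the chordal metric. We say that $\mu$ has \emph{finite logarithmic moment} if
$$\sum_f\mu(f)\log(1+\ell(f))<\infty.$$
When $\s$ is finitely generated, this follows from the usual condition on the word length.

For a probability measure $m$ on $\Ch$, let $f^\sharp m:=f^*m/\deg f$ be its normalized pullback. Let $\sigma$ be the normalized spherical area. If $\s$ contains a map of degree at least two and the logarithmic moment is finite, then the \emph{random equilibrium measure}
$$\xi:=\lim_{n\to\infty}x_n^\sharp\sigma$$
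exists almost surely, and belongs to the space $\cP$ of measures with continuous potential. We denote its law by $\la$. Finally, $\s$ is \emph{monomial} if one M\"obius change of coordinate turns all its elements into maps $cz^k$, $k\in\mathbb Z\setminus\{0\}$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\s$ be a countable semigroup of rational maps which contains a map of degree at least two and is not monomial. If $\mu$ is a generating measure with finite logarithmic moment, then $(\cP,\la)$ is the Poisson boundary of $(\s,\mu)$. Moreover, $\xi$ generates the tail $\sigma$-algebra of the walk.
\end{theorem}

For polynomials, $\xi$ is determined by its support $J$, the \emph{random Julia set}, and finite entropy can replace the moment condition. Call a set of polynomials \emph{bounded} if their degrees and coefficients are bounded and their leading coefficients are bounded away from zero.

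\begin{theorem}\label{thm:poly}
Let $\s$ be a countable semigroup of polynomials which contains a map of degree at least two and is not monomial, and let $\mu$ be a generating measure. Suppose that one of the following holds:
\begin{enumerate}
\item $\mu$ has finite logarithmic moment;
\item $\s$ is generated by a bounded set of polynomials of degree at least two, and the law of $\deg g_1$ has finite entropy (for instance, $\mu$ has finite entropy).
\end{enumerate}
Then the space of compact subsets of $\C$, with the law of $J$, is the Poisson boundary of $(\s,\mu)$.
\end{theorem}

We do not know whether the analogue of (2) holds for all rational maps. Theorem \ref{thm:main} has the following consequences.

\begin{corollary}\label{cor}
Let $(\s,\mu)$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item All bounded harmonic functions are constant if and only if all maps of degree at least two in $\s$ have the same measure of maximal entropy.
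\item If the support of $\mu$ generates $\s$ freely, then the single measure $\xi$ almost surely determines the whole sequence $g_1,g_2,\dots$
\end{enumerate}
\end{corollary}

The starting point of the proof comes from \cite{FT19}, with the degree in the role of the length. Here, however, $\xi$ and the degree do not determine the position. Even two maps with the same degree and the same measure of maximal entropy need not differ by a M\"obius transformation \cite{Ye}. We show that, with probability bounded away from zero, $\xi$ and the order of magnitude of $\deg x_n$ confine $x_n$ to a set of \emph{bounded} size. There are two ingredients. The first extends to random compositions a theorem of Levin \cite{Lev90} on local symmetries of Julia sets. The second counts decompositions of rational maps.

\begin{example}\label{ex:free}
Let $\s$ be generated by the maps $z^2+c$, where $c$ ranges over a countable bounded set with at least two elements. The measure associated with an infinite word $c_1c_2\dots$ has mean zero, hence $\int z^2\,d\xi=-c_1$. Pushing $\xi$ forward by $z^2+c_1$ gives the measure of the shifted word. So $\s$ is free, and its equilibrium measures are in bijection with the infinite words. Thus Theorem \ref{thm:poly} contains the theorem of Forghani and Tiozzo quoted above.
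\end{example}

\begin{example}
Let $\theta$ be any probability measure whose support is a countable dense group of rotations of the sphere, and let $\mu=\frac12\delta_{z^2}+\frac12\theta$. The semigroup is not discrete, and the entropy may be infinite. Since $\ell$ vanishes on rotations, Theorem \ref{thm:main} applies. It also applies to every generating measure with finite logarithmic moment on the semigroup of all rational maps with algebraic coefficients.
\end{example}

\begin{example}
None of the following three hypotheses can be removed.

\emph{A map of degree at least two.} A free group of rotations fixes $\sigma$, but has non-trivial Poisson boundary.

\emph{Not monomial.} If $|c|=1$ and $c$ is not a root of unity, then $z^2$ and $cz^2$ generate a free semigroup, while $\xi$ is always the uniform measure on the unit circle.

\emph{The moment condition.} By \cite[Section 2]{CF25}, the free semigroup of rank two carries a measure whose Poisson boundary is larger than the space of infinite words. Now use Example \ref{ex:free}.
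\end{example}

\subsection{Structure of the paper}
Section \ref{S:not} collects the background, and Section \ref{S:entro} gives a criterion for maximality which allows infinite entropy. Section \ref{S:rigid} treats local symmetries, and Section \ref{S:dec} treats decompositions. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{S:main}, and Theorem \ref{thm:poly} in Section \ref{S:poly}.

\section{Notation and background material}\label{S:not}

\subsection{Measures with continuous potential}
Normalize the chordal distance $d$ to have diameter $1$, so that a ball of radius $r\le1$ has $\sigma$-measure $r^2$. Normalize $dd^c$ by $dd^c\log|z|=\delta_0$. Then $\cP$ is the set of probability measures $m=\sigma+dd^cu$ with $u$ continuous. Such measures have no atoms, so their supports have no isolated points. The distance
$$\|m-m'\|:=\max(u-u')-\min(u-u')$$
makes $\cP$ a complete separable metric space, and convergence in $\cP$ implies weak convergence.

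If $\psi:B\to\Ch$ is holomorphic on a disk $B$, put $\psi^*m:=\psi^*\sigma+dd^c(u\circ\psi)$. This measure vanishes if $\psi$ is constant. Otherwise $\psi^*m(E)=\int\#(\psi^{-1}(y)\cap E)\,dm(y)$. If $\psi_j\to\psi$ locally uniformly and $m_j\to m$ in $\cP$, then $\psi_j^*m_j\to\psi^*m$ weakly in $B$.

For $f,g\in\Rat$ and $m,m'\in\cP$ we have
\begin{equation}\label{eq:sim}
(g\circ f)^\sharp=f^\sharp g^\sharp,\qquad \|f^\sharp m-f^\sharp m'\|=\frac{\|m-m'\|}{\deg f}.
\end{equation}
In particular $f^\sharp$ is injective. If $\deg f\geq2$, its unique fixed point $m_f$ is the measure of maximal entropy of $f$, whose support is the Julia set of $f$. Moreover,
\begin{equation}\label{eq:lip}
\deg f\le e^{2\ell(f)},\qquad \|f^\sharp\sigma-\sigma\|\le\ell(f)+\tfrac12 .
\end{equation}
Indeed $f^*\sigma\le e^{2\ell(f)}\sigma$. Hence the potential $\int\log d(\cdot,y)\,d(f^\sharp\sigma)(y)$ lies between $-\int_0^\infty\min(1,e^{2\ell(f)-2t})\,dt$ and $0$.

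\subsection{The random equilibrium measure}
From now on, $\s$ contains a map of degree at least two. Let $\pp=\mu^{\mathbb N}$ be the law of $\g=(g_n)_{n\ge1}$, let $U$ be the shift, and put $D_n:=\deg x_n$. By the law of large numbers, there is $a>0$ such that almost surely
\begin{equation}\label{eq:deg}
D_n\ge e^{an}\qquad\text{for all large }n.
\end{equation}
If the logarithmic moment is finite, the Borel--Cantelli lemma gives, almost surely,
\begin{equation}\label{eq:sub}
\ell(x_n)\le\ell(g_1)+\dots+\ell(g_n)\le e^{o(n)}.
\end{equation}
In that case the numbers $\|x_n^\sharp\sigma-x_{n-1}^\sharp\sigma\|\le(\ell(g_n)+\frac12)/D_{n-1}$ are summable, so $\xi$ exists as a limit in $\cP$. This is the usual construction; compare \cite{FS91,Jo00}.

The rest of this section and Section \ref{S:entro} use only the almost sure existence of this limit. By \eqref{eq:sim}, $x_n^\sharp m\to\xi$ for every $m\in\cP$. The measure $\xi_n:=\xi\circ U^n$ has law $\la$, is independent of $g_1,\dots,g_n$, and satisfies
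\begin{equation}\label{eq:equiv}
\xi=x_n^\sharp\xi_n .
\end{equation}

\subsection{Poisson boundary}
A function $\varphi:\s\to\mathbb R$ is \emph{harmonic} if $\varphi(f)=\sum_g\mu(g)\varphi(g\circ f)$ for all $f$. By \eqref{eq:equiv}, every $\hat\varphi\in L^\infty(\cP,\la)$ defines a bounded harmonic function
$$\varphi(f)=\int\hat\varphi(f^\sharp m)\,d\la(m).$$
Since $\varphi(x_n)\to\hat\varphi(\xi)$ almost surely, the map $\hat\varphi\mapsto\varphi$ is an isometry. The space $(\cP,\la)$ is the Poisson boundary when this isometry is onto.

A bounded harmonic function is determined by the limit of the martingale $\varphi(x_n)$. This limit is measurable with respect to the \emph{tail $\sigma$-algebra} $\cT$, the intersection over $n$ of the $\sigma$-algebras generated by $x_n,x_{n+1},\dots$ The variable $\xi$ is $\cT$-measurable. So it suffices to prove that $\xi$ generates $\cT$ modulo null sets.

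\subsection{Exceptional maps and Levin's theorem}
A map of degree $k\ge2$ is \emph{exceptional} if it is conjugate to $z^{\pm k}$, to a Chebyshev polynomial or its negative, or to a Latt\`es map.

\begin{definition}
A measure $m\in\cP$ is \emph{rigid} if there is no disk $B$ meeting $\supp m$ which carries holomorphic maps $\gamma_j:B\to\Ch$ with $\gamma_j\ne\id$, $\gamma_j\to\id$ uniformly, and $\gamma_j^*m=m$ on $B$.
\end{definition}

If $m$ is rigid, then so is $f^\sharp m$ for every $f\in\Rat$: shrink $B$ to a disk which meets the support and on which $f$ is injective, and conjugate by $f$. We use the following case of \cite[Theorem 1]{Lev90}; see also \cite[Theorem 5.1]{JX} and \cite[Theorem 2.1]{DFG}.

\begin{theorem}[Levin]\label{thm:levin}
If $w$ has degree at least two and is not exceptional, then $m_w$ is rigid.
\end{theorem}

We also need a classical count of inverse branches.

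\begin{lemma}\label{lem:branches}
Let $f$ have degree $D$, and let $B_1,\dots,B_N$ be disjoint disks. Over at least one $B_i$, the map $f$ has at least $(1-4/N)D$ holomorphic inverse branches.
\end{lemma}

\begin{proof}
Over some $B_i$ there are at most $2D/N$ critical points, counted with multiplicity. A component of $f^{-1}(B_i)$ of degree $k\ge2$ contains at least $k-1\ge k/2$ of them. So these components have total degree at most $4D/N$.
\end{proof}

\section{Relative entropy and a counting criterion}\label{S:entro}

This section adapts the conditional entropy method of Kaimanovich \cite{K00}. We work with a ratio of conditional probabilities, so that infinite entropy causes no difficulty.

For a discrete random variable $Y$ and a $\sigma$-algebra $\cF$, write $\pp(Y\mid\cF)$ for the conditional probability $\pp(Y=y\mid\cF)$ evaluated at $y=Y$. It is almost surely positive. Set
$$R_n:=\frac{\pp(x_n\mid\cT)}{\pp(x_n\mid\xi)}.$$

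\begin{lemma}\label{lem:h}
Almost surely, $\frac1n\log R_n$ converges to a constant $h\in[0,\infty]$. If $h=0$, then $\xi$ generates $\cT$ modulo null sets.
\end{lemma}

\begin{proof}
Let $\cF$ be either $\cT$ or the $\sigma$-algebra generated by $\xi$. Given $x_n$, the tuple $(g_1,\dots,g_n)$ is independent of $\cF$. Hence
$$\pp(g_1,\dots,g_n\mid\cF)=\pp(g_1,\dots,g_n\mid x_n)\,\pp(x_n\mid\cF).$$

On a cylinder which fixes $g_1,\dots,g_i$, the traces of $\cF$ and $U^{-i}\cF$ coincide. For $\xi$, this follows from \eqref{eq:equiv} and the injectivity of $x_i^\sharp$. For $\cT$, it follows from the injectivity of $f\mapsto f\circ x_i$, since taking the trace on a set commutes with decreasing intersections of $\sigma$-algebras. By independence and the chain rule,
$$\pp(g_1,\dots,g_n\mid\cF)=\prod_{i=0}^{n-1}\pp(g_1\mid\cF)\circ U^i .$$
Dividing these identities for the two choices of $\cF$, we get
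$$R_n=\frac{\pp(g_1,\dots,g_n\mid\cT)}{\pp(g_1,\dots,g_n\mid\xi)}=\prod_{i=0}^{n-1}R_1\circ U^i .$$

Conditioning on $\cT$ shows that $E(1/R_1)\le1$. Since $\log t\ge1-1/t$, the expectation $h:=E(\log R_1)$ is defined and lies in $[0,\infty]$, and it vanishes only if $R_1=1$ almost surely. The convergence follows from the ergodic theorem.

If $h=0$, then $R_n=1$ for all $n$. So the conditional laws of $(g_1,\dots,g_n)$ given $\cT$ and given $\xi$ agree on the support of the first, and therefore coincide. It follows that $\pp(E\mid\cT)=\pp(E\mid\xi)$ for every event $E$. Now take $E\in\cT$.
\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that for every $\delta>0$ there are sets $\cC_n(m)\subset\s$, depending measurably on $m\in\cP$, such that $\#\cC_n(m)\le e^{\delta n}$ for large $n$ and
$$\liminf_{n}\pp\big(x_n\in\cC_n(\xi)\big)>0 .$$
Then $\xi$ generates $\cT$, and $(\cP,\la)$ is the Poisson boundary.
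\end{proposition}

\begin{proof}
The event that $x_n\in\cC_n(\xi)$ and $\pp(x_n\mid\xi)<e^{-2\delta n}$ has probability at most $e^{-\delta n}$. Hence $R_n\le1/\pp(x_n\mid\xi)\le e^{2\delta n}$ with probability bounded away from zero. So $h\le2\delta$ for every $\delta$, and Lemma \ref{lem:h} applies.
\end{proof}

\section{Local symmetries of the random equilibrium measure}\label{S:rigid}

We now extend Levin's theorem to random compositions. Rescaling a symmetry along inverse branches is a familiar device for a single map \cite{Lev90,LP97,JX}. The new point is that the rescaling must stop at a time when $\xi_n$ is close to $m_w$. An energy estimate gives a window of admissible times long enough to contain one.

\begin{theorem}\label{thm:rigid}
Suppose that $\mu$ has finite logarithmic moment and that $\s$ contains a non-exceptional map $w$ of degree at least two. Then $\xi$ is almost surely rigid.
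\end{theorem}

\begin{proof}
Choose $l$ with $\pp(x_l=w)>0$. On the event $x_{lr}=w^r$, which has positive probability, we have $\|\xi-m_w\|=(\deg w)^{-r}\|\xi_{lr}-m_w\|$. Since $\xi_{lr}$ is independent of this event and has law $\la$, every neighborhood of $m_w$ has positive $\la$-measure. By the ergodic theorem, almost surely
\begin{equation}\label{eq:window}
\min_{N\le n\le2N}\|\xi_n-m_w\|\longrightarrow0\qquad\text{as }N\to\infty.
\end{equation}
Fix a sample path satisfying \eqref{eq:deg}, \eqref{eq:sub} and \eqref{eq:window}, and suppose that $\xi$ is not rigid.

There are then concentric disks $\Delta_1\Subset\Delta_2\Subset\Delta_3\Subset\C$, centered on $\supp\xi$, and holomorphic functions $v_j\not\equiv0$ tending to $0$ uniformly on $\Delta_3$, such that $\gamma_j(z)=z+v_j(z)$ satisfies $\gamma_j^*\xi=\xi$. We may assume $|v_j|\le1$. Below, $C$ and $c$ are positive constants independent of $j$, and we pass to subsequences freely.

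\smallskip\noindent\emph{Step 1: two estimates.} Put
$$L_j:=-\max_{\overline\Delta_2}\log|v_j|\to\infty,\qquad u_j:=\max(\log|v_j|,-2L_j^2).$$
The subharmonic functions $L_j^{-1}\log|v_j|$ are non-positive on $\Delta_3$ and have maximum $-1$ on $\overline\Delta_2$. So they are bounded in $L^1_{\rm loc}(\Delta_3)$. Since $\xi$ has a bounded local potential, the Chern--Levine--Nirenberg inequality \cite[III.3]{Dem} bounds their norms in $L^1(\Delta_2,\xi)$ as well. Therefore
\begin{equation}\label{eq:small}
\xi\big(\Delta_2\cap\{\log|v_j|<-L_j^2\}\big)\le C/L_j .
\end{equation}
Next, $0\le u_j+2L_j^2\le2L_j^2$, and the Laplacian of $(u_j+2L_j^2)^2$ is at least $2|\nabla u_j|^2$. Integrating against a cutoff function gives
\begin{equation}\label{eq:energy}
\int_{\Delta_2}|\nabla u_j|^2\le CL_j^4 .
\end{equation}

\smallskip\noindent\emph{Step 2: choice of a time.} Apply \eqref{eq:window} with $N=\lceil5a^{-1}\log L_j\rceil$. By \eqref{eq:deg} and \eqref{eq:sub}, we obtain times $n=n_j\to\infty$ such that, for large $j$,
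\begin{equation}\label{eq:time}
D_n\ge L_j^5,\qquad\ell(x_n)\le L_j/2,\qquad\xi_n\to m_w .
\end{equation}

\smallskip\noindent\emph{Step 3: choice of a branch.} Let $\theta:=\xi(\Delta_1)>0$. Take at least $16/\theta$ disjoint disks in $\C$ centered on $\supp m_w$. By Lemma \ref{lem:branches}, along a subsequence there is one of them, say $B$ with center $y_0$, over which $x_n$ has at least $(1-\theta/4)D_n$ inverse branches $\phi:B\to\Ch$. Their images are disjoint, and
\begin{equation}\label{eq:phi}
\phi^*\xi=\xi_n/D_n\qquad\text{on }B.
\end{equation}
Fix concentric disks $B'\Subset B''\Subset B$, and let $\sigma'\in\cP$ be the normalized area on $B'$. Since $x_n^\sharp\sigma'\to\xi$, at least $\theta D_n/2$ branches satisfy $\phi(B')\cap\Delta_1\ne\emptyset$ for large $j$. We discard three sets of these branches, each of size $o(D_n)$.

First, discard those with $\sigma(\phi(B))>D_n^{-1/2}$. By Montel's theorem, holomorphic maps on $B$ whose images have area tending to zero form a normal family with constant limits. So for large $j$ the remaining branches satisfy $\phi(B'')\subset\Delta_2$.

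Second, discard those for which $\log|v_j|<-L_j^2$ on all of $\phi(B')$. We have $\xi_n(B')\ge c$, because $\xi_n\to m_w$. Thus $\xi(\phi(B'))\ge c/D_n$, and by \eqref{eq:small} there are at most $CD_n/L_j$ such branches.

Third, discard those for which $\int_{\phi(B'')}|\nabla u_j|^2>L_j^{-1/2}$. By \eqref{eq:energy} there are at most $CL_j^{9/2}=o(D_n)$ of them.

Let $\phi_j$ be a remaining branch. By conformal invariance of the Dirichlet integral, the subharmonic functions $q_j:=u_j\circ\phi_j$ satisfy
$$\int_{B''}|\nabla q_j|^2\to0,\qquad\sup_{B'}q_j\ge-L_j^2,\qquad\sup_{B''}q_j\le-L_j.$$

\smallskip\noindent\emph{Step 4: the rescaled symmetry is almost a translation.} Let $c_j\le-L_j$ be the mean of $q_j$ over $B''$. By the Poincar\'e inequality, $q_j-c_j\to0$ in $L^2(B'')$. By the submean inequality, $q_j\le c_j+o(1)$ on compact subsets of $B''$. In particular $c_j\ge-L_j^2-1$ for large $j$. So the truncation in the definition of $u_j$ is inactive wherever $q_j>c_j-1$.

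It follows that the holomorphic functions $e^{-c_j}v_j\circ\phi_j$ are locally bounded on $B''$, and that their moduli tend to $1$ in measure. Along a subsequence, they converge locally uniformly to a constant of modulus $1$.

By Koebe's theorem, we may assume that $\Phi_j:=(\phi_j-\phi_j(y_0))/\phi_j'(y_0)$ converges on $B''$ to a univalent function $\Phi$. Since $\phi_j$ is inverse to $x_n$, \eqref{eq:time} gives $|\phi_j'(y_0)|\ge ce^{-L_j/2}$. Hence $\tau_j:=e^{c_j}/|\phi_j'(y_0)|\to0$. For large $j$ the map $\tilde\gamma_j:=\phi_j^{-1}\circ\gamma_j\circ\phi_j$ is therefore defined on $B'$. Along a subsequence, there is $\zeta$ with $|\zeta|=1$ such that
$$\Phi_j\circ\tilde\gamma_j=\Phi_j+\frac{v_j\circ\phi_j}{\phi_j'(y_0)}=\Phi_j+\tau_j(\zeta+o(1))\qquad\text{uniformly on }B'.$$
By \eqref{eq:phi}, $\tilde\gamma_j^*\xi_n=\xi_n$ on $B'$.

\smallskip\noindent\emph{Step 5: conclusion.} Fix a small disk $B_0$ centered at $y_0$. For every small $t>0$, the $\lfloor t/\tau_j\rfloor$-th iterate of $\tilde\gamma_j$ is defined on $B_0$ for large $j$, and converges uniformly to $\gamma^t:=\Phi^{-1}\circ(\Phi+t\zeta)$. These iterates preserve $\xi_n$, and $\xi_n\to m_w$ in $\cP$. So $(\gamma^t)^*m_w=m_w$ on $B_0$. But $\gamma^t\ne\id$, and $\gamma^t\to\id$ as $t\to0$. This contradicts Theorem \ref{thm:levin}.
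\end{proof}

\section{Decompositions of rational maps}\label{S:dec}

This section is deterministic. We study how a given measure can be written as a pullback in several ways.

\subsection{Common right factors}
The following argument is in the spirit of Levin and Przytycki \cite{LP97}; for the normality step, compare \cite[Lemma 2.3]{DFG}.

\begin{lemma}\label{lem:common}
Let $m\in\cP$ be rigid, and let $\cK\subset\cP$ be compact. There is $K=K(m,\cK)$ with the following property. If $F,G\in\Rat$ satisfy
$$\tfrac12\le\frac{\deg G}{\deg F}\le2\qquad\text{and}\qquad F^\sharp m\in G^\sharp\cK,$$
then $F=A\circ H$ and $G=A'\circ H$ for some $A,A',H\in\Rat$ with $\deg A\le K$.
\end{lemma}

\begin{proof}
By L\"uroth's theorem, $\C(F,G)=\C(H)$ for some $H$. Write $F=A\circ H$ and $G=A'\circ H$. Then $\C(A,A')=\C(z)$, and $A^\sharp m\in A'^\sharp\cK$ because $H^\sharp$ is injective.

Suppose there are such pairs $(A_j,A_j')$ with $\deg A_j\to\infty$, say $A_j^\sharp m=A_j'^\sharp m_j$ with $m_j\in\cK$. We may assume that $m_j\to m'$ and that $r_j:=\deg A_j'/\deg A_j\to r\in[\frac12,2]$.

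Take five disjoint disks centered on $\supp m$, each of $m$-measure at most $1/4$. By Lemma \ref{lem:branches}, along a subsequence there is one of them, $B$, over which $A_j$ has at least $\deg A_j/5$ inverse branches $\phi$. The maps $\psi:=A_j'\circ\phi$ satisfy
$$\psi^*m_j=r_jm\qquad\text{on }B.$$
Distinct branches give distinct maps $\psi$, since $z$ is a rational function of $A_j(z)$ and $A_j'(z)$.

We have $m_j(\psi(B))\le1/2$. By compactness, there is $\rho>0$ such that all measures in $\cK$ give mass less than $1/4$ to all balls of radius $\rho$. So each $\psi$ omits three points at mutual distances at least $\rho$. By Montel's theorem, all these maps, for all $j$, form a normal family.

The number of maps for a given $j$ tends to infinity. Along a subsequence we can therefore choose two of them, $\psi_j\ne\tilde\psi_j$, which converge to the same limit $\psi_\infty$. Then $\psi_\infty^*m'=rm\ne0$ on $B$, so $\psi_\infty$ is not constant. Choose a point of $B\cap\supp m$ which is not critical for $\psi_\infty$. On a small disk around it, the maps $\tilde\psi_j^{-1}\circ\psi_j$ are defined for large $j$, preserve $m$, differ from the identity, and tend to the identity. This contradicts rigidity.
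\end{proof}

\subsection{Left factors of bounded degree}
For $F\in\Rat$ and $v\in\Ch$, put
$$\kappa_F(v):=1-\frac{\#F^{-1}(v)}{\deg F},$$
where preimages are counted without multiplicity. Thus $\kappa_F(v)\ge1/\deg F$ if $v$ is a critical value, and $\kappa_F(v)=0$ otherwise. The Riemann--Hurwitz formula gives $\sum_v\kappa_F(v)<2$. Counting preimages in two stages, we find that $\kappa_{A\circ H}(v)=\kappa_A(v)+\frac1{\deg A}\sum_{A(y)=v}\kappa_H(y)$. Hence
\begin{equation}\label{eq:kappa}
\kappa_A\le\kappa_{A\circ H}<\kappa_A+\frac2{\deg A}.
\end{equation}

We also recall a fact from covering theory. The maps $A$ of degree at most $K$ with critical values in a given finite set $Q$ fall into finitely many classes under $A\sim A\circ M$, with $M$ a M\"obius transformation. The number of classes is bounded in terms of $K$ and $\#Q$, since a class is determined by its monodromy representation of $\pi_1(\Ch\setminus Q)$.

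\begin{lemma}\label{lem:left}
Let $K\ge1$.
\begin{enumerate}
\item There is $N(K)$ such that, for every $F\in\Rat$, the maps $H$ for which $F=A\circ H$ with $\deg A\le K$ fall into at most $N(K)$ classes under $H\sim M\circ H$.
\item If $A\circ H=W\circ H'$ with $\deg A\le K$ and $\deg W>2K$, then every critical value of $A$ is a critical value of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F=A\circ H$ and $\deg A\le K$, then by \eqref{eq:kappa} the critical values of $A$ lie in $Q:=\{\kappa_F\ge1/K\}$. This set has fewer than $2K$ points, so $A$ belongs to boundedly many classes. For a fixed representative $A$, the equation $A(H)=F$ has at most $K$ solutions $H$ in the field $\C(z)$. This proves (1).

For (2), let $F=W\circ H'$. If $v$ is not a critical value of $W$, then $\kappa_F(v)<2/\deg W<1/K$ by \eqref{eq:kappa}. So $v\notin Q$.
\end{proof}

\subsection{M\"obius transformations}
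Fix a right-invariant Riemannian distance $\mathrm{dist}$ on the M\"obius group.

\begin{lemma}\label{lem:mob}
Let $V\in\Rat$ have at least three distinct critical points, and let $m\in V^\sharp\cP$ be rigid. There is $\varepsilon>0$ such that $M^\sharp m\notin V^\sharp\cP$ whenever $0<\mathrm{dist}(M,\id)<\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $M_j\to\id$ and $M_j^\sharp m\in V^\sharp\cP$. We show that $M_j=\id$ for large $j$.

Write $m=V^\sharp m'$, and choose $v\in\supp m'$ which is not a critical value of $V$. Let $\phi_1,\dots,\phi_k$ be all the inverse branches of $V$ near $v$. Near the point $\phi_1(v)\in\supp m$, the maps $\delta_i:=\phi_i\circ V$ preserve every measure in $V^\sharp\cP$. In particular they preserve $m$ and $M_j^\sharp m$. So the commutators $\delta_i^{-1}\circ M_j\circ\delta_i\circ M_j^{-1}$ preserve $m$, and they tend to the identity. By rigidity, they equal the identity for large $j$.

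For such $j$ and all $i$, near $v$ we have
$$V\circ M_j\circ\phi_i=V\circ M_j\circ\delta_i\circ\phi_1=V\circ\delta_i\circ M_j\circ\phi_1=V\circ M_j\circ\phi_1 .$$
Thus $V\circ M_j$ is constant on the fibers of $V$ over an open set. It follows that $V\circ M_j=M_j'\circ V$ for a rational map $M_j'$, which has degree one. Therefore $M_j$ permutes the critical points of $V$. For large $j$ it fixes each of them, so $M_j=\id$.
\end{proof}

\section{Random walks with finite logarithmic moment}\label{S:main}

\subsection{Semigroups containing a non-exceptional map}
The next proposition replaces the fact that an infinite word has only one prefix of each length.

\begin{proposition}\label{prop:count}
Under the hypotheses of Theorem \ref{thm:rigid}, there are a compact set $\cK\subset\cP$ with $\la(\cK)>0$, an element $W\in\s$, and a constant $C$ such that, for all $m\in\cP$ and $k\ge0$, the set
$$\cC(m,k):=\big\{G\in W\circ\Rat\ :\ 2^k\le\deg G<2^{k+1},\ m\in G^\sharp\cK\big\}$$
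has at most $C$ elements.
\end{proposition}

\begin{proof}
The map $V:=w\circ w$ has at least three critical points. Otherwise the critical set of $w$ would be a totally invariant pair, and $w$ would be conjugate to a power map. Since $V\in\s$, \eqref{eq:equiv} gives $\la(V^\sharp\cP)>0$. By Theorem \ref{thm:rigid} and inner regularity, there is a compact set $\cK_0\subset V^\sharp\cP$ of rigid measures with $\la(\cK_0)>0$.

We now shrink $\cK_0$ twice, so as to make the constants of Lemmas \ref{lem:common} and \ref{lem:mob} uniform. The set of measures for which a given value of either constant fails is analytic, hence $\la$-measurable.

First, choose an integer $K$ and a compact set $\cK_1\subset\cK_0$ of positive measure such that $K(m',\cK_0)\le K$ for all $m'\in\cK_1$. Let $W$ be an iterate of $w$ with $\deg W>4K$. Let $\cA$ be a finite set of representatives, under $A\sim A\circ M$, of the maps of degree at most $2K$ whose critical values are critical values of $W$.

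For $A\in\cA$ and $m'\in\cK_1$, the measure $A^\sharp m'$ is rigid and belongs to $(V\circ A)^\sharp\cP$, and $V\circ A$ has at least three critical points. By Lemma \ref{lem:mob}, there are $\varepsilon>0$ and a compact set $\cK\subset\cK_1$ of positive measure such that
\begin{equation}\label{eq:sep}
M^\sharp A^\sharp m'\notin A^\sharp\cK\qquad\text{for }A\in\cA,\ m'\in\cK,\ 0<\mathrm{dist}(M,\id)<\varepsilon.
\end{equation}
Here we used that $A^\sharp\cK\subset(V\circ A)^\sharp\cP$.

Suppose that $\cC(m,k)$ is not empty, and fix $F\in\cC(m,k)$. Let $H_1,\dots,H_N$, with $N\le N(K)$, represent the classes given by Lemma \ref{lem:left}(1) for $F$. Let $G\in\cC(m,k)$. By Lemma \ref{lem:common}, $G=A'\circ H$, where $H$ is in the class of some $H_i$ and $\deg A'\le2K$. Since $G\in W\circ\Rat$, Lemma \ref{lem:left}(2), applied with $2K$, shows that $A'$ is equivalent to an element of $\cA$. Hence
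$$G=A\circ M\circ H_i\qquad\text{with }A\in\cA,\ 1\le i\le N,\ M\text{ M\"obius}.$$

It remains to bound the number of $M$ for fixed $A$ and $i$. Let $M_1,M_2$ be two of them. Since $H_i^\sharp$ is injective, there are $m_1,m_2\in\cK$ with $M_1^\sharp A^\sharp m_1=M_2^\sharp A^\sharp m_2$. Equivalently,
$$(M_1\circ M_2^{-1})^\sharp A^\sharp m_1=A^\sharp m_2 .$$
By \eqref{eq:sep} and right invariance, either $M_1=M_2$ or $\mathrm{dist}(M_1,M_2)\ge\varepsilon$. Moreover, $M_1\circ M_2^{-1}$ lies in
$$Z_A:=\{M\ :\ M^\sharp A^\sharp\cK\cap A^\sharp\cK\ne\emptyset\}.$$
This set is relatively compact. Indeed, a divergent sequence of M\"obius transformations has a subsequence which converges to a constant away from one point. Such a subsequence sends a compact family of non-atomic measures towards a Dirac mass.

So the number of $M$ is at most the largest size of an $\varepsilon$-separated subset of $Z_A$. This bound does not depend on $m$ or $k$.
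\end{proof}

\subsection{Semigroups of exceptional maps}
A \emph{parabolic orbifold} is a function $\nu:\Ch\to\{1,2,\dots,\infty\}$ with $\sum_z(1-1/\nu(z))=2$. Its values different from $1$ form one of the lists
$$(\infty,\infty),\quad(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
A map $f$ is a \emph{covering} of $\nu$ if $\nu(f(z))=\nu(z)\deg_zf$ for all $z$. Every exceptional map is a covering of a parabolic orbifold. Except for the first list, such an orbifold is the quotient of $\C$ by a group $\Gamma$ generated by a discrete group of translations $\Lambda$ and a rotation $z\mapsto\zeta z$ of order $r\in\{2,3,4,6\}$. Its coverings lift to affine maps of $\C$. See \cite[\S9]{DH93} and \cite{Mil06}.

\begin{proposition}\label{prop:exc}
Suppose that $\s$ is not monomial and that all its elements of degree at least two are exceptional. Then $\cT$ is finite modulo null sets.
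\end{proposition}

\begin{proof}
Let $f$ be a covering of a parabolic orbifold $\nu$. If $\nu(v)<\infty$, then $\sum_{f(z)=v}1/\nu(z)=\deg f/\nu(v)$. If $\nu(v)=\infty$, then $v$ has at most two preimages. In both cases,
$$\big|\kappa_f(v)-(1-1/\nu(v))\big|\le4/\deg f .$$

Fix $w\in\s$ of degree at least two, with orbifold $\nu$, and let $g\in\s$. The map $w^k\circ g$ is exceptional, with some orbifold $\nu_k$. By the last estimate and \eqref{eq:kappa}, we have $|1/\nu-1/\nu_k|\le10(\deg w)^{-k}$. These reciprocals take finitely many values, so $\nu_k=\nu$ for large $k$. Both $w^k$ and $w^k\circ g$ are then coverings of $\nu$. By multiplicativity of local degrees, so is $g$.

Since $\s$ is not monomial, $\nu$ is not of type $(\infty,\infty)$. So each $g\in\s$ lifts to an affine map $\alpha z+\beta$, unique up to composition on the left with $\Gamma$. The number $\chi(g):=\alpha^r$ is well defined, and $\chi:\s\to\C^*$ is a homomorphism. The lift conjugates $\Gamma$ into itself, which forces $(1-\zeta)\beta\in\Lambda$. This leaves at most four values of $\beta$ modulo $\Lambda$. Hence the fibers of $\chi$ have at most four elements.

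Let $Z$ be a real tail variable. A permutation $\pi$ of the first $n$ increments does not change $\chi(x_n)$. So it leaves at most four possibilities for $(x_n,x_{n+1},\dots)$. Therefore the set of all values $Z(\pi\g)$, over all finitary permutations $\pi$, has at most four elements. This set is invariant under finitary permutations, so it is almost surely constant by the Hewitt--Savage law. Thus every tail variable takes at most four values almost surely.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\s$ contains a non-exceptional map of degree at least two. Let $\cK$, $W$ and $C$ be given by Proposition \ref{prop:count}, and choose $l$ with $\pp(x_l=W)>0$. For $n\ge l$, the event
$$g_n\circ\dots\circ g_{n-l+1}=W\quad\text{and}\quad\xi_n\in\cK$$
has probability $\pp(x_l=W)\la(\cK)>0$. On this event, $x_n\in\cC(\xi,\lfloor\log_2D_n\rfloor)$ by \eqref{eq:equiv}. For every $\delta>0$, \eqref{eq:lip} and \eqref{eq:sub} show that $\log_2D_n\le e^{\delta n/2}$ with probability tending to one. Hence the sets
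$$\cC_n(m):=\s\cap\bigcup_{0\le k\le e^{\delta n/2}}\cC(m,k),$$
which have at most $C(e^{\delta n/2}+1)$ elements, satisfy the hypotheses of Proposition \ref{prop:crit}.

Otherwise, $\cT$ is finite by Proposition \ref{prop:exc}. If $p$ is the least probability of one of its atoms, then $R_n\le1/p$ for all $n$. So $h=0$, and Lemma \ref{lem:h} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:main}, all bounded harmonic functions are constant if and only if $\la$ is a Dirac mass. If $\la=\delta_m$, then \eqref{eq:equiv} gives $f^\sharp m=m$ for all $f\in\s$. So $m=m_f$ whenever $\deg f\ge2$.

Conversely, suppose that $m$ is the common measure of maximal entropy, and take $w\in\s$ of degree at least two. For every $f\in\s$ we have $f^\sharp m=(w\circ f)^\sharp m=m$. Hence $\xi=\lim x_n^\sharp m=m$. This proves (1).

In case (2), $x_n$ determines $g_1,\dots,g_n$. So every event is a tail event modulo null sets, and $\cT$ is generated by $\xi$.
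\end{proof}

\section{Random walks on semigroups of polynomials}\label{S:poly}

\subsection{The random Julia set}
For a non-constant polynomial $f$, the function
$$e_f(z):=\frac{\log(1+|f(z)|^2)}{2\deg f}-\frac{\log(1+|z|^2)}2$$
extends continuously to $\Ch$. It satisfies $f^\sharp\sigma=\sigma+dd^ce_f$ and
\begin{equation}\label{eq:e}
e_{g\circ f}=e_f+\frac{e_g\circ f}{\deg f}.
\end{equation}
At a root $z_0$ of $f$ we have $e_f(z_0)=\log d(z_0,\infty)\in[-\ell(f),0]$. With \eqref{eq:lip}, this gives $|e_f|\le2\ell(f)+\frac12$.

In case (1) of Theorem \ref{thm:poly}, it follows from \eqref{eq:deg}, \eqref{eq:sub} and \eqref{eq:e} that $e_{x_n}$ almost surely converges uniformly. In case (2), $\ell$ is bounded on the generators. Then \eqref{eq:e} shows that the functions $e_f$, $f\in\s$, are uniformly bounded, and the same conclusion holds. So in both cases $\xi$ exists, and
$$\mathsf G:=\lim_nD_n^{-1}\log^+|x_n|$$
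is a uniform limit on $\C$.

The function $\mathsf G$ is continuous, non-negative and harmonic where it is positive. It satisfies $\mathsf G=\log|z|+O(1)$ at infinity and $dd^c\mathsf G=\xi$ on $\C$. Therefore $J=\supp\xi$ is the boundary of the compact set $\{\mathsf G=0\}$, and $\xi$ is the equilibrium measure of $J$ in the sense of potential theory. In particular, $J$ and $\xi$ determine each other. In case (2), $\{\mathsf G=0\}$ is the set of points with bounded orbit, so $J$ is the Julia set of the sequence in the usual sense.

\subsection{Finite entropy of the degree}
Let $\cP_c\subset\cP$ be the set of measures with compact support in $\C$. The following argument is classical for polynomials with a common Julia set; see \cite{BE87}.

\begin{lemma}\label{lem:bottcher}
Let $P,Q$ be polynomials of the same degree, and suppose that $P^\sharp m=Q^\sharp m'$ with $m,m'\in\cP_c$. Then $Q=M\circ P$ for an affine map $M$.
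\end{lemma}

\begin{proof}
Near infinity, $\int\log|z-y|\,dm(y)=\log|\beta_m(z)|$ for a holomorphic function $\beta_m(z)=z+b+O(1/z)$. The logarithmic potential of $P^\sharp m$ there is $\log|\beta_m\circ P|/\deg P$, up to a constant. Hence $\beta_m\circ P/\beta_{m'}\circ Q$ has constant modulus, so it is constant. Now compare polynomial parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Since $J$ and $\xi$ determine each other, it suffices to show that $\xi$ generates $\cT$. In case (1), this is Theorem \ref{thm:main}.

In case (2), some $V\in\s$ has at least two finite critical points. Otherwise each $f\ne\id$ in $\s$ has a single finite critical point $c_f$, and looking at $g\circ f$ shows that $f(c_f)=c_g$ for all $f,g\ne\id$. All the $c_f$ would then be one common fixed point, and $\s$ would be monomial. It follows that the group of affine maps permuting the critical points of $V$ has finite order, say $C$.

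The process $D_n$ is a random walk of finite entropy on the abelian group $\mathbb Q_{>0}$. So its Shannon entropy $H(D_n)$ is $o(n)$, by the entropy criterion \cite{KV83,Der80}. Given $\delta>0$, let $\mathcal D_n$ be the set of integers $D$ with $\pp(D_n=D)\ge e^{-\delta n/2}$. Then $\#\mathcal D_n\le e^{\delta n/2}$, and $\pp(D_n\in\mathcal D_n)\to1$ by Markov's inequality. Put
$$\cC_n(m):=\{f\in\s\ :\ \deg f\in\mathcal D_n,\ m\in(V\circ f)^\sharp\cP_c\}.$$
If $\pp(x_l=V)>0$, then $\liminf_n\pp(x_n\in\cC_n(\xi))\ge\pp(x_l=V)$.

Let $f,f'\in\cC_n(m)$ have the same degree. Applying Lemma \ref{lem:bottcher} twice gives $f'=M\circ f$ and $V\circ f'=M'\circ V\circ f$, with $M$ and $M'$ affine. Hence $V\circ M=M'\circ V$, and $M$ permutes the critical points of $V$. So $\#\cC_n(m)\le Ce^{\delta n/2}$, and Proposition \ref{prop:crit} applies.
\end{proof}

\end{document}
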